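\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\a{\alpha}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\I{\mathbb{I}}
\def\CS{\mathcal{S}}
\def\CN{\mathcal{N}}
\def\veps{\varepsilon}
\def\vphi{\varphi}

\title{Tightness and weak convergence of solutions of one-dimensional kinetic equations with an arbitrary collision law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the initial data for which the solution of a Kac-like kinetic equation converges weakly. Nothing is assumed about the law of the two real collision coefficients: mixed signs, lattice laws, heavy tails and the critical case are all included. When the characteristic index $\a$ is smaller than $2$, convergence is equivalent to an explicit linear summability condition on the tails of the initial datum, together with a centring condition. The bounded versions of these conditions characterize tightness, and every tight solution approaches the set of steady states. When $\a=2$, the criterion is a single limit of fractional moments, together with a condition on the mean. Contrary to earlier statements, the initial datum need not lie in the standard domain of attraction of a stable law.
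\end{abstract}

\section{Introduction}\label{sec:intro}
Kac's caricature of the Boltzmann equation \cite{Kac}, its inelastic version \cite{PT} and the general model of \cite{BLM} all have the form
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q^+(\mu_t)\qquad(t\ge0).
\end{equation}
Here $\mu_t$ is a probability measure on $\R$, and $Q^+(\mu)$ is the law of $LX+RX'$, where $X$, $X'$ and $(L,R)$ are independent, $X$ and $X'$ have law $\mu$, and $(L,R)$ has a given law $\tau$ on $\R^2$. Perversi and Regazzini \cite{PR} asked for necessary and sufficient conditions on $\mu_0$ under which $\mu_t$ converges weakly. The present paper answers this question for every $\tau$.

On $\R^*:=\R\setminus\{0\}$ consider the measure $\Pi(A):=\P\{L\in A\}+\P\{R\in A\}$, and put
\[
\CS(p):=\int_{\R^*}|b|^p\,\Pi(db)-1\qquad(p\ge0).
\]
The long-time behaviour is governed by the smallest positive root $\a$ of $\CS$. Suppose that $L,R\ge0$ and that
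\begin{equation}\label{neg}
\CS(p)<0\quad\text{for some }p>0 .
\end{equation}
It is proved in \cite{BLM} that $\mu_t$ then tends to a mixture of stable laws if $\mu_0$ is suitably centred and lies in the \emph{standard domain of attraction} (s.d.a.) of an $\a$-stable law. For $\a<2$, the last condition means that $x^\a\mu_0(x,+\infty)$ and $x^\a\mu_0(-\infty,-x)$ have finite limits as $x\to+\infty$. Sufficient conditions for rescaled solutions and for perturbed collisions are given in \cite{BL,BBM,BKM,BDM}. The steady states are fixed points of a smoothing transform. They are described in \cite{DL,AM} for non-negative weights, and in \cite{IM} for non-lattice real weights, with further assumptions when $\a=1$.

Much less is known about necessity. For Kac's equation, finite energy is necessary and sufficient \cite{GR08,CGR}. For the inelastic Kac model, \cite{GR12} states that the symmetrized datum must lie in the s.d.a. The closest work, \cite{PR}, states the same when $\tau$ has continuous marginals and its support contains the curve $|l|^\a+|r|^\a=1$. It deduces a characterization of convergence when, in addition, \eqref{neg} holds and $\tau$ is either carried by $[0,+\infty)^2$ or invariant under rotation by a right angle. For $\a<2$ these necessity statements are not correct (Remark \ref{rem:counter}). The criterion therefore has to be changed as well as extended.

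The results below use none of these hypotheses. In particular, $\CS$ may be infinite beyond $\a$, and its left derivative at $\a$ may vanish. The main step is to show that tightness alone forces bounded moments of every order below $\a$. The quadratic part of \eqref{eq} then becomes an integrable perturbation of a linear equation, which is studied through a Wiener--Hopf factorization on the multiplicative group $\R^*$. No classification of the steady states is used.

Several tools come from earlier work. Linearization along an associated random walk, followed by a Choquet--Deny argument, goes back to Durrett and Liggett \cite{DL}. Killing at a barrier, and the martingale built from a ladder renewal function, are used in \cite{BK,BM}. Identity \eqref{ballot} is a form of the Spitzer--Baxter identity \cite{Feller}, in the spirit of \cite{AD}. The link between random-walk summability and averages over windows of square-root length is classical \cite{Bingham}.

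Subsection \ref{sec:prel} recalls the probabilistic form of the solution, and Subsection \ref{sec:main} contains the theorems. They are proved in Section \ref{sec:proofs} from five lemmas, whose proofs form Appendix \ref{app:lemmas}. Appendix \ref{app:example} shows that, in general, the criterion cannot be reduced to averages of the tail over intervals.

\section{Preliminaries and statement of the main results}

\subsection{Probabilistic representation of the solution}\label{sec:prel}
Attach to each node $v$ of the binary tree an exponential lifetime of mean one, a vector $(L_v,R_v)$ with law $\tau$, and a variable $X_v$ with law $\mu_0$, all independent. The root is born at time $0$, and a dying node $v$ is replaced by $v0$ and $v1$. The weights are $\beta_\emptyset=1$, $\beta_{v0}=\beta_vL_v$ and $\beta_{v1}=\beta_vR_v$. Let $\CN_t$ be the set of nodes alive at time $t$; its cardinality is geometric with mean $e^t$. The unique solution of \eqref{eq} is the law of
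\begin{equation}\label{V}
V_t:=\sum_{v\in\CN_t}\beta_vX_v
\end{equation}
(see \cite{BLM,BKM}; signs play no role in the proof). Write $\vphi(t,\cdot)$ for its characteristic function and $Z_t:=\sum_{v\in\CN_t}\beta_v$. Whenever they exist, put $m:=\int x\,\mu_0(dx)$ and $\kappa:=\E(L+R)$. Then $\E V_t=me^{(\kappa-1)t}$.

The symbol $*$ denotes \emph{multiplicative} convolution of measures restricted to $\R^*$, and $b\circ\nu$ is the image of $\nu$ under $x\mapsto bx$. With $P_n(t):=e^{-t}t^n/n!$, the mean measure of the non-zero weights at time $t$ is
\[
\Pi_t:=\sum_{n\ge0}P_n(t)\,\Pi^{*n}.
\]
Let $\G$ be the closed subgroup of $\R^*$ generated by the support of $\Pi$. Either $\G$ is discrete, or $\G=(0,+\infty)$, or $\G=\R^*$.

The case $\CS(0)\le0$ is elementary and is settled in Remark \ref{rem:trivial}. \emph{Elsewhere $\CS(0)>0$.} Then either $\CS>0$ on $[0,2]$, the value $+\infty$ being allowed, or $\CS$ has a smallest root $\a\in(0,2]$. In the second case, put $y(b):=-\log|b|$, and let $J$ have the law of $y$ under the probability measure $|b|^\a\Pi(db)$. Let $(Y_t)$ be the compound Poisson process of rate one with jumps distributed as $J$. Then
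\[
\int\phi(y(b))|b|^\a\,\Pi_t(db)=\E\phi(Y_t),\qquad
\E e^{\lambda Y_t}=e^{t\psi(\lambda)},\qquad\psi(\lambda):=\CS(\a-\lambda)\quad(0\le\lambda\le\a).
\]
Since $\psi>0$ on $(0,\a]$, one has $\P\{J>0\}>0$, and $\eta:=\E J=\lim_{\lambda\downarrow0}\psi(\lambda)/\lambda$ lies in $[0,+\infty)$. The \emph{critical case} is $\eta=0$. The variance of $J$ may be infinite.

The criterion is expressed through the measures on $\R^*$
\begin{equation}\label{rho}
\rho_t:=\frac1t\,(y^+\Pi_t)*\mu_0,\qquad\text{that is,}\qquad
\rho_t(A)=\frac1t\,\E\sum_{v\in\CN_t}\log^+\frac1{|\beta_v|}\;\I\{\beta_vX_v\in A\}.
\end{equation}
They are linear in $\mu_0$ and involve $\tau$ only through $\Pi$. For example,
\begin{equation}\label{mean}
\rho_t\{|x|>1\}=\frac1t\,\E[Y_t^+h(Y_t)],\qquad h(y):=e^{\a y}\mu_0\{|x|>e^y\}.
\end{equation}

The limits involve a finite random variable $W\ge0$, not almost surely zero, which depends only on the weights and is constructed in Lemma \ref{lem:lln}. It satisfies $\eta W=\lim_t\sum_{v\in\CN_t}|\beta_v|^\a$. If $1<\a<2$ and $\kappa=1$, then $Z_t$ will be shown to converge in probability to a limit $Z$. In all other cases the product $mZ$ is read as $0$.

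\subsection{New results}\label{sec:main}
If there is no root in $(0,2]$, only trivial solutions are tight. This covers both $\a>2$ and the absence of roots.

\begin{theorem}\label{th:none}
Suppose that $\CS>0$ on $[0,2]$. Then $\{\mu_t:t\ge0\}$ is tight if and only if $\mu_0=\delta_{x_0}$ and $x_0(L+R-1)=0$ almost surely. In this case $\mu_t=\mu_0$ for all $t$.
\end{theorem}
\begin{proof}See Subsection \ref{pf:none}.\end{proof}

For $\a<2$ there are a tail condition and a centring condition. All limits are taken as $t\to+\infty$.
\begin{itemize}
\item[(T)] $\rho_t(x,+\infty)$ and $\rho_t(-\infty,-x)$ have finite limits for a dense set of $x>0$.
\item[(C)] If $1<\a<2$, then $m=0$ or $\kappa\le1$. If $\a=1$ and $L,R\ge0$ almost surely, then $\int\sin x\,\rho_t(dx)$ has a finite limit. Nothing is required in the other cases.
\end{itemize}
Let (T$_b$) be the condition $\limsup_t\rho_t\{|x|>1\}<+\infty$. Let (C$_b$) be (C) with ``has a finite limit'' replaced by ``stays bounded''. By Lemma \ref{lem:linear}, each of (T) and (T$_b$) ensures that the integrals in (C) exist, and so does
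\[
\Psi_t(\xi):=\int\big(1-e^{i\xi x}+i\xi x\,\I\{\a>1\}\big)\,\rho_t(dx).
\]

\begin{theorem}\label{th:main}
Let $0<\a<2$.
\begin{itemize}
\item[$(i)$] The family $\{\mu_t:t\ge0\}$ is tight if and only if {\rm(T$_b$)} and {\rm(C$_b$)} hold. In this case
\begin{equation}\label{shadow}
\vphi(t,\xi)-\E\exp\{imZ\xi-W\Psi_t(\xi)\}\longrightarrow0\qquad(\xi\in\R),
\end{equation}
and every limit point of $\mu_t$, as $t\to+\infty$, is a steady state.
\item[$(ii)$] The solution converges weakly if and only if {\rm(T)} and {\rm(C)} hold. In this case $\Psi_t\to\Psi$ pointwise, $\Psi(g\xi)=|g|^\a\Psi(\xi)$ for $g\in\G$, and the limit has characteristic function $\E\exp\{imZ\xi-W\Psi(\xi)\}$.
\item[$(iii)$] If $\G=\R^*$, then {\rm(T)} holds if and only if the single quantity \eqref{mean} has a finite limit. If $\G=(0,+\infty)$, then {\rm(T)} holds if and only if $\rho_t(1,+\infty)$ and $\rho_t(-\infty,-1)$ have finite limits.
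\end{itemize}
\end{theorem}
\begin{proof}See Subsection \ref{pf:main}.\end{proof}

The next theorem gives a necessary condition that is valid for all $\tau$ and takes the place of the s.d.a.\ condition. At $\a=2$ it is essentially sufficient.

\begin{theorem}\label{th:two}
Let $0<\a\le2$. If $\mu_t$ converges weakly, then
\begin{equation}\label{M}
\sigma^2:=\lim_{p\uparrow\a}\frac{\CS(p)}{2-p}\int|x|^p\,\mu_0(dx)\quad\text{exists and is finite.}
\end{equation}
If $\a=2$, then $\mu_t$ converges weakly if and only if \eqref{M} holds together with one of the three conditions below. The limit has characteristic function $\E\exp\{i\chi\xi-kW\xi^2/2\}$, where
\[
\begin{array}{lll}
m=0: & \chi=0, & k=\sigma^2;\\[2pt]
\kappa<1: & \chi=0, & k=\sigma^2+\eta m^2\,\E[LR]/(1-\kappa);\\[2pt]
L+R=1\text{ almost surely}:\quad & \chi=m,\quad & k=\sigma^2-\eta m^2 .
\end{array}
\]
\end{theorem}
\begin{proof}See Subsection \ref{pf:two}.\end{proof}

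When $\a=2$ and $\eta>0$, condition \eqref{M} means finite energy. In the critical case, finite energy gives $\sigma^2=0$, and the non-degenerate equilibria attract only data of infinite energy.

For non-lattice laws with $\E J^2<+\infty$, the kernel can be removed from (T). The hypotheses of Theorems 2.4 and 2.5 of \cite{PR} imply this situation, with $\eta>0$.

\begin{theorem}\label{th:window}
Let $\a<2$, $\G\supset(0,+\infty)$ and $\E J^2<+\infty$. If $\G=\R^*$, let $h$ be as in \eqref{mean}. If $\G=(0,+\infty)$, let $h$ be each of the functions $e^{\a y}\mu_0\{\pm x>e^y\}$ in turn. Then {\rm(T)} holds if and only if, for each such $h$, there is a finite $c$ such that, as $y\to+\infty$,
\begin{align}
\frac1{x\sqrt y}\int_y^{y+x\sqrt y}h(z)\,dz&\longrightarrow c\quad\text{for every }x>0, &&\text{when }\eta>0,\label{win}\\
\frac1{y^2}\int_0^yh(z)\,dz&\longrightarrow c, &&\text{when }\eta=0.\label{ces}
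\end{align}
\end{theorem}
\begin{proof}See Subsection \ref{pf:window}.\end{proof}

\begin{remark}\label{rem:counter}
Let $\a<2$, $\eta>0$ and $\G\supset(0,+\infty)$, as in the inelastic Kac model. Take $\mu_0$ symmetric, with
\[
\mu_0\{|x|>r\}=r^{-\a}(1+\veps\sin\log r)\qquad(r\ge1),\qquad0<\veps\le\a/(1+\a).
\]
This law is not in the s.d.a. However, $Y_t/t\to\eta$ in $L^1$ and $|\E e^{iY_t}|=e^{t(\E\cos J-1)}\to0$. Hence \eqref{mean} tends to $\eta$, and $\mu_t$ converges. This disproves Theorem 2.2 of \cite{PR}, the necessity parts of its Theorems 2.4 and 2.5, and the necessity statement of \cite{GR12}. The proof in \cite{PR} evaluates an almost sure limit relation at one specially constructed sample point.

At $\a=1$, the sufficient condition in Theorem 2.3 of \cite{PR} also needs the addition of (C). Take $L,R\ge0$, $\eta>0$ and $X\ge0$ with $\P\{X>r\}\sim1/(r\log r)$. Both s.d.a.\ limits are zero, but $e^y\,\E\sin(e^{-y}X)\to+\infty$, so (C) fails.
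\end{remark}

\begin{remark}
Applied to stationary solutions, Theorems \ref{th:none}--\ref{th:two} give the form of every steady state. For binary collisions, this removes the non-lattice assumption of \cite{IM} and its additional assumptions at $\a=1$.
\end{remark}

\begin{remark}\label{rem:trivial}
Let $\CS(0)\le0$. Unless exactly one of $L,R$ is non-zero almost surely, the nodes of non-zero weight form a branching process that dies out, so $\mu_t\to\delta_0$ for every $\mu_0$. In the remaining case $\mu_t$ is the law of $Z_tX$, where $Z_t$ is a product of a Poisson number of copies of $L+R$. If $|L+R|=1$ almost surely, the solution always converges. Otherwise the concentration function of $\log|Z_t|$ tends to zero, and a solution with $\mu_0\ne\delta_0$ converges if and only if $\P\{|Z_t|>1\}\to0$.
\end{remark}

\section{Proofs}\label{sec:proofs}
Constants $C$ may change from line to line and never depend on $t$. Objects indexed by time vanish at negative times, and $\star$ is convolution in time.

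Suppose that $\a$ exists. Let $b_1,\dots,b_n$ be the partial products of the coordinates under $\Pi^{\otimes n}$, with $b_0=1$. Define $k_n$, $f_n$ and $g_n$ as the images under $b_n$ of the restrictions of $\Pi^{\otimes n}$ to the following sets:
\[
\begin{array}{ll}
k_n:&|b_i|\le1\text{ for }1\le i\le n;\\
f_n:&|b_i|>1\text{ for }1\le i<n,\text{ and }|b_n|\le1;\\
g_n:&|b_i|\le1\text{ for }1\le i<n,\text{ and }|b_n|>1 .
\end{array}
\]
Put $k_0:=\delta_1$. Let $\Gamma_n$ be the gamma law of shape $n$, with $\Gamma_0:=\delta_0$, so that $\Gamma_i\star P_n=P_{n+i}$. Set
\[
K_t:=\sum_{n\ge0}P_n(t)k_n,\quad F:=\sum_{n\ge1}\Gamma_n\otimes f_n,\quad G:=\sum_{n\ge1}\Gamma_n\otimes g_n,\quad D:=\sum_{n\ge1}\Gamma_{n-1}\otimes(yf_n).
\]
Let $U$ be the sum of all convolution powers of $G$ on the group $\R\times\R^*$, the zeroth included. The marginals on $\R^*$ are written $F(db)$, $G(db)$, $D(db)$ and $U(db)$. Finally, put $G_t:=\sum_{n\ge1}P_{n-1}(t)g_n$ and $K:=\int_0^\infty K_t\,dt=\sum_nk_n$.

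\begin{lemma}\label{lem:ladder}
The measures $F$, $G$ and $U$ are finite, and the support of $F(db)$ generates $\G$. One has $\int|b|^\a dF=1$ and $\int|b|^\a dG\le1$, the latter with equality if and only if $\eta=0$. For $0<\gamma<\a<p$,
\[
\int|b|^pdF<1,\qquad\int|b|^\gamma dU+\int|b|^\gamma dD+\int|b|^pdK<+\infty,\qquad\int|b|^\a dK=+\infty ,
\]
and $\theta:=\int|b|^\a dD\in(0,+\infty)$. Moreover, $K_{s+t}\ge K_s*K_t$ and
\begin{gather}
K_t=e^{-t}\delta_1+\int b\circ K_{t-s}\,F(ds,db),\label{renewal}\\
t^{-1}y^+\Pi_t=\int b\circ K_{t-s}\,D(ds,db),\label{ballot}\\
\partial_tK_t=K_t*\Pi-K_t-G_t,\qquad K*\Pi=K-\delta_1+G,\qquad U*(\delta_1-\Pi)=\delta_1-F,\label{forward}
\end{gather}
where the last two identities concern the marginals.
\end{lemma}

The second lemma turns tightness into a quantitative bound. Except where stated, it does not require $\a$ to exist.

\begin{lemma}\label{lem:apriori}
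Let $\gamma>0$ and $\CS>0$ on $[0,\gamma]$.
\begin{itemize}
\item[$(i)$] There are $s>0$ and $a\in(0,1)$ with $\Pi_s\{|b|\ge a\}>a^{-\gamma}$. If $\a$ exists, this holds with $K_s$ in place of $\Pi_s$.
\item[$(ii)$] If $\{\mu_t\}$ is tight, then $\E\min\{1,\xi^2(V_t-V_t')^2\}\le C|\xi|^\gamma$, where $V_t'$ is an independent copy of $V_t$.
\end{itemize}
Consequently, if $\a$ exists and $\{\mu_t\}$ is tight, then $\sup_t\int|x|^p\mu_t(dx)<+\infty$ for $0<p<\a$.
\end{lemma}

Put $\nu_t:=K_t*\mu_0$. By \eqref{renewal} and \eqref{ballot},
\begin{equation}\label{nurho}
\nu_t=e^{-t}\nu_0+\int b\circ\nu_{t-s}\,F(ds,db),\qquad\rho_t=\int b\circ\nu_{t-s}\,D(ds,db).
\end{equation}
Call a measure $\nu$ on $\R^*$ \emph{homogeneous} if $g\circ\nu=|g|^\a\nu$ for all $g\in\G$. Call a continuous function \emph{admissible} if it is $O(\min\{|x|^\gamma,|x|^p\})$ for some $\gamma<\a<p$.

\begin{lemma}\label{lem:linear}
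\begin{itemize}
\item[$(i)$] If $\phi\ge0$ and $\int\phi\,d\nu_t$ is bounded in $t$, then its time derivative tends to $0$.
\end{itemize}
Suppose now that, for some $r_0>0$, either $\rho_t\{|x|>r_0\}$ or $\nu_t\{|x|>r_0\}$ stays bounded as $t\to+\infty$.
\begin{itemize}
\item[$(ii)$] For $0<\gamma<\a<p$ one has $(\nu_t+\rho_t)\{|x|>r\}\le C\max\{r^{-\gamma},r^{-p}\}$ for all $r,t>0$. The same bound holds for $\nu_0$, so $\mu_0$ has all moments of order below $\a$.
\item[$(iii)$] Every sequence $t_j\to+\infty$ has a subsequence along which $\nu_{t_j+s}\to\nu$ for all $s\in\R$ and $\rho_{t_j}\to\theta\nu$, with $\nu$ homogeneous. The convergence is vague on $\R^*$, and it extends to integrals of admissible functions.
\end{itemize}
\end{lemma}

The fourth lemma is a law of large numbers for the weights. Put $H(r):=\int_{|b|\le r}|b|^\a U(db)$.

\begin{lemma}\label{lem:lln}
\begin{itemize}
\item[$(i)$] Almost surely, $\sum_{v\in\CN_t}|\beta_v|^p\to0$ for $p>\a$, and
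\[
W:=\lim_{t\to+\infty}\theta^{-1}\sum_{v\in\CN_t}|\beta_v|^\a H(1/|\beta_v|)
\]
exists and is finite. One has $\P\{W>0\}>0$ and $\sum_{v\in\CN_t}|\beta_v|^\a\to\eta W$. Also $W=|L_\emptyset|^\a W_0+|R_\emptyset|^\a W_1$, where $W_0,W_1$ are the copies of $W$ built on the two subtrees of the root.
\item[$(ii)$] Let $\phi:\R\to\mathbb C$ be continuous with $\phi(0)=0$, and put $\Phi_t(x):=\int\phi(bx)K_t(db)$. Assume that, for some $\gamma\in(\a/2,\a)$ and every $M$, one has $|\Phi_t(x)|\le C_M|x|^\gamma$ for $|x|\le M$ and $t\ge0$. Assume also that $t_j\to+\infty$ and $\Phi_{t_j-s}(x)\to\Phi(x)$ for all $s\ge0$ and $x\in\G$. Then $\sum_{v\in\CN_{t_j}}\phi(\beta_v)$ converges in probability. If $\Phi(x)=c|x|^\a$ on $\G$, the limit is $c\theta W$.
\end{itemize}
\end{lemma}

The last lemma is a Tauberian theorem in which no regular variation is assumed.

\begin{lemma}\label{lem:tauber}
Let $h\ge0$ be non-decreasing, and suppose that $\psi(\lambda)\int_0^\infty e^{-\lambda y}h(y)\,dy\to c<+\infty$ as $\lambda\downarrow0$. Then $t^{-1}\E[Y_t^+h(Y_t)]\to c$.
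\end{lemma}

It remains to connect $\nu_t$ with the nonlinear equation. Put
\[
u_t:=1-\vphi(t,\cdot),\qquad q_t(\xi):=\E[u_t(L\xi)u_t(R\xi)],\qquad\ell_t(\xi):=\int(1-e^{i\xi x})\,\nu_t(dx).
\]
Equation \eqref{eq} reads
\begin{equation}\label{ueq}
\partial_tu_t(\xi)=\int u_t(b\xi)\,\Pi(db)-u_t(\xi)-q_t(\xi).
\end{equation}
Differentiating $s\mapsto\int u_{t-s}(b\xi)K_s(db)$ by means of \eqref{forward} gives
\begin{equation}\label{duhamel}
\ell_t(\xi)=u_t(\xi)-\int u_{t-s}(b\xi)\,G(ds,db)+\int_0^t\!\!\int q_{t-s}(b\xi)\,K_s(db)\,ds .
\end{equation}
Suppose that $\{\mu_t\}$ is tight, and that $m=0$ if $\a=2$. Fix $\gamma\in(\a/2,\a)$, with $\gamma=1$ if $1<\a<2$ and $\gamma=3/2$ if $\a=2$. Lemma \ref{lem:apriori} gives $|u_t(\xi)|\le C\min\{1,|\xi|^\gamma\}$, whence
\begin{equation}\label{qbound}
|q_t(\xi)|\le\frac12\int|u_t(b\xi)|^2\,\Pi(db)\le C\int\min\{1,|b\xi|^{2\gamma}\}\,\Pi(db).
\end{equation}
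Since $2\gamma>\a$ and $K*\Pi\le K+G$, the right-hand side, evaluated at $b\xi$, is integrable with respect to $K(db)$. The same choice of $\gamma$ is kept in Subsections \ref{pf:main} and \ref{pf:two}.

\subsection{Proof of Theorem \ref{th:none}}\label{pf:none}
The function $\CS$ is lower semicontinuous, so it is positive on $[0,\gamma]$ for some $\gamma>2$. If $\{\mu_t\}$ is tight, divide the bound in Lemma \ref{lem:apriori}$(ii)$ by $\xi^2$ and let $\xi\to0$. It follows that every $\mu_t$ is a point mass. Since $\mu_t\ge e^{-t}\mu_0$, all of them equal $\mu_0=\delta_{x_0}$. Then $Q^+(\delta_{x_0})=\delta_{x_0}$, that is, $x_0(L+R-1)=0$ almost surely. The converse is clear.

\subsection{Proof of Theorem \ref{th:main}}\label{pf:main}
\textbf{Step 1: the centring term at $\a=1$.} Let $\a=1$ and assume (T$_b$). Put
\[
d(t):=\int\sin x\,\nu_t(dx),\quad\tilde d(t):=\int\sin x\,\rho_t(dx),\quad\Delta_t(b):=\int(\sin bx-b\sin x)\,\nu_t(dx).
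\]
For $|b|\le1$, the last integrand is at most $C|b|^{1/2}\min\{|x|^{1/2},x^2\}$ in modulus, so $|\Delta_t(b)|\le C|b|^{1/2}$. By \eqref{nurho},
\begin{equation}\label{drift}
d=\mathsf f\star d+\mathsf r,\qquad\tilde d=\mathsf g\star d+\tilde{\mathsf r},
\end{equation}
where $\mathsf f(ds):=\int bF(ds,db)$, $\mathsf g(ds):=\int bD(ds,db)$ and
\[
\mathsf r(t):=e^{-t}d(0)+\int\Delta_{t-s}(b)F(ds,db),\qquad\tilde{\mathsf r}(t):=\int\Delta_{t-s}(b)D(ds,db).
\]
The functions $\mathsf r$ and $\tilde{\mathsf r}$ are bounded. Along a subsequence as in Lemma \ref{lem:linear}$(iii)$, $\mathsf r(t_j+s)$ and $\tilde{\mathsf r}(t_j+s)$ tend to constants determined by $\nu$. Also, $d$ is locally bounded.

We claim that (C$_b$) makes $d$ bounded. The measures $\mathsf f$ and $\mathsf g$ belong to the commutative Banach algebra $\mathbb C\delta_0\oplus L^1(0,+\infty)$. Its characters are the Laplace transforms at the points $z$ with $\Re z\ge0$, and at $z=\infty$. Now $\hat{\mathsf f}(z)=\sum_n(1+z)^{-n}\int b\,df_n$, so $|\hat{\mathsf f}(z)|<1$ for $z\ne0$. Further, $\hat{\mathsf f}(0)=\int b\,dF$ equals $1$ exactly when $\G\subset(0,+\infty)$.

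If $\G\not\subset(0,+\infty)$, then $\delta_0-\mathsf f$ is invertible, and $d$ is bounded by \eqref{drift}. If $\G\subset(0,+\infty)$, then $\hat{\mathsf g}(0)=\theta\ne0$, so $\delta_0-\mathsf f$ and $\mathsf g$ lie in no common maximal ideal. Hence $\mathsf u\star(\delta_0-\mathsf f)+\mathsf v\star\mathsf g=\delta_0$ for some $\mathsf u,\mathsf v$ in the algebra. Then $d=\mathsf u\star\mathsf r+\mathsf v\star(\tilde d-\tilde{\mathsf r})$ is bounded.

\smallskip\noindent
\textbf{Step 2: necessity.} Let $\{\mu_t\}$ be tight. By \eqref{duhamel} and \eqref{qbound}, $\ell_t(\xi)$ is bounded for $t\ge0$ and $|\xi|\le1$. Since $\nu_t\{|x|>2\}\le2\int_0^1\Re\ell_t(\xi)\,d\xi$, Lemma \ref{lem:linear} applies and gives (T$_b$). If $\a=1$, then $d=-\Im\ell_t(1)$ is bounded, and so is $\tilde d$ by \eqref{drift}. If $\a>1$, then $\E V_t=me^{(\kappa-1)t}$ is bounded by Lemma \ref{lem:apriori}. Thus (C$_b$) holds.

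If $\mu_t$ converges, dominated convergence in \eqref{duhamel} shows that $\ell_t(\xi)$ converges for every $\xi$. For any $\nu$ arising in Lemma \ref{lem:linear}$(iii)$,
\[
\int(1-e^{i\xi x}+i\xi\sin x)\,\nu(dx)=\lim_t\big[\ell_t(\xi)-i\xi\,\Im\ell_t(1)\big].
\]
By uniqueness of the L\'evy--Khinchin representation, there is only one such $\nu$. So $\rho_t\to\theta\nu$ vaguely, and Lemma \ref{lem:linear}$(ii)$ gives (T). If $\a=1$, then $d$ and $\tilde{\mathsf r}$ converge, hence so does $\tilde d$. This proves (C).

\smallskip\noindent
\textbf{Step 3: limit points of the exponent.} Assume (T$_b$) and (C$_b$). Define $\ell^\circ_t$ like $\Psi_t$, with $\nu_t$ in place of $\rho_t$. We show that
\begin{equation}\label{ellbound}
|\ell^\circ_t(\xi)|\le C_M|\xi|^\gamma\qquad(|\xi|\le M,\ t\ge0),
\end{equation}
and that every sequence $t_j\to+\infty$ has a subsequence along which
\begin{equation}\label{elllimit}
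\ell^\circ_{t_j+s}(\xi)\to\ell(\xi)\quad(s,\xi\in\R),\qquad\ell(g\xi)=|g|^\a\ell(\xi)\quad(g\in\G).
\end{equation}
For $\a\ne1$, the integrand defining $\ell_t^\circ$ is at most $C\min\{|\xi x|^\gamma,|\xi x|^p\}$ in modulus, with $p=1$ if $\a<1$ and $p=2$ if $\a>1$. Both claims then follow from Lemma \ref{lem:linear}.

For $\a=1$, write $\ell^\circ_t(\xi)=-i\xi d(t)+\int(1-e^{i\xi x}+i\xi\sin x)\nu_t(dx)$. The integrand is at most $C_M|\xi|^\gamma\min\{|x|^\gamma,x^2\}$ in modulus, so Step 1 gives \eqref{ellbound}. Take a subsequence as in Lemma \ref{lem:linear}$(iii)$. The function $\mathsf f\star d$ is bounded and uniformly continuous. Along a further subsequence, therefore, $d(t_j+s)\to d_*(s)$, where $d_*$ is bounded and continuous on $\R$ and satisfies $d_*=\mathsf f\star d_*+\mathsf r_*$ with a constant $\mathsf r_*$.

If $\delta_0-\mathsf f$ is invertible, $d_*$ is constant. Otherwise $\mathsf f$ is an absolutely continuous probability measure. Iteration then gives $\mathsf r_*=0$, and $d_*$ is constant by the Choquet--Deny theorem \cite{Feller}. This proves the convergence in \eqref{elllimit}.

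Since $\nu$ is homogeneous, $\ell(g\xi)=|g|[\ell(\xi)+i\xi c(g)]$ for a continuous real function $c$ on $\G$. Applying this twice gives $c(gg')=c(g')+\operatorname{sgn}(g')c(g)$. Thus $c(g)=c_0\log g$ if $\G\subset(0,+\infty)$. Otherwise, comparing $gg'$ with $g'g$ for a fixed $g'<0$ gives $c(g)=c_0(1-\operatorname{sgn}g)$. Passing to the limit in \eqref{nurho} gives $\ell(\xi)=\int\ell(b\xi)F(db)$, that is, $\int|b|c(b)F(db)=0$. Since the support of $F$ generates $\G$, this forces $c_0=0$ in both cases.

For every $\a<2$, \eqref{nurho}, \eqref{ellbound} and \eqref{elllimit} now yield
\begin{equation}\label{Psi}
\Psi_{t_j}(\xi)\to\int\ell(b\xi)\,D(db)=\theta\ell(\xi)=:\Psi(\xi).
\end{equation}

\smallskip\noindent
\textbf{Step 4: sufficiency in $(i)$.} First let $\a>1$ and $\kappa\le1$, and put $\zeta(t):=\int b\,K_t(db)$. By \eqref{forward},
\[
\zeta(t)=e^{(\kappa-1)t}-\int_{s\le t}b\,e^{(\kappa-1)(t-s)}\,G(ds,db).
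\]
Thus $\zeta$ is bounded and convergent, with limit $0$ if $\kappa<1$. Lemma \ref{lem:lln}$(ii)$, with $\phi(x)=x$ and $\gamma=1$, applies along every sequence of times. So $Z_t$ converges in probability, to $0$ if $\kappa<1$. When $\kappa=1$, the limit satisfies $Z=L_\emptyset Z_0+R_\emptyset Z_1$, where $Z_0$ and $Z_1$ here denote the copies of $Z$ built on the two subtrees.

Now take a subsequence as in Step 3, and fix $\xi$. Apply Lemma \ref{lem:lln}$(ii)$ to $\phi(x)=u_0(\xi x)+im\xi x\,\I\{\a>1\}$, for which $\Phi_t(x)=\ell_t^\circ(\xi x)$. This gives
\[
\sum_{v\in\CN_{t_j}}u_0(\beta_v\xi)\longrightarrow W\Psi(\xi)-imZ\xi\qquad\text{in probability}.
\]
Since $\Re u_0\ge0$, $|1-u_0|\le1$ and $|u_0(\xi)|\le C|\xi|^\gamma$, Lemma \ref{lem:lln}$(i)$ gives
\begin{equation}\label{prod}
\Big|\prod_{v\in\CN_t}\big(1-u_0(\beta_v\xi)\big)-\exp\Big\{-\sum_{v\in\CN_t}u_0(\beta_v\xi)\Big\}\Big|\le C|\xi|^{2\gamma}\sum_{v\in\CN_t}|\beta_v|^{2\gamma}\longrightarrow0 .
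\end{equation}
The expectation of the product is $\vphi(t,\xi)$. Hence $\vphi(t_j,\xi)\to\E\exp\{imZ\xi-W\Psi(\xi)\}$, which is continuous in $\xi$. As the original sequence was arbitrary, $\{\mu_t\}$ is tight, and \eqref{Psi} gives \eqref{shadow}. The limit is a fixed point of $Q^+$, by \eqref{elllimit} and the recursions for $W$ and $Z$.

\smallskip\noindent
\textbf{Step 5: sufficiency in $(ii)$, and part $(iii)$.} Under (T) and (C), all the limits $\Psi$ in \eqref{Psi} have the same L\'evy measure, so two of them differ by a term $ic\xi$. By \eqref{elllimit}, $cg=c|g|^\a$ for all $g\in\G$. This gives $c=0$ unless $\a=1$ and $\G\subset(0,+\infty)$. In that case $\Im\Psi(1)=-\lim\tilde d$ is fixed by (C), and again $c=0$. Hence $\Psi_t$ converges, and so does $\mu_t$.

If $\G\supset(0,+\infty)$, a homogeneous measure has no atoms and is determined by the masses of $(1,+\infty)$ and $(-\infty,-1)$. These masses are equal if $\G=\R^*$. Part $(iii)$ thus follows from Lemma \ref{lem:linear}.

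\subsection{Proof of Theorem \ref{th:two}}\label{pf:two}
\textbf{Step 1: necessity of \eqref{M} when $\a<2$, or when $\a=2$ and $m=0$.} Let $\{\mu_t\}$ be tight. For $\a/2\le p<\a$ put
\[
I_p(t):=\int_0^\infty\Re u_t(\xi)\frac{d\xi}{\xi^{1+p}}=c_p\int|x|^p\mu_t(dx),\qquad B_p(t):=\int_0^\infty\Re q_t(\xi)\frac{d\xi}{\xi^{1+p}},
\]
where $c_p:=\int_0^\infty(1-\cos\xi)\xi^{-1-p}d\xi$. The product $(2-p)c_p$ has a positive finite limit as $p\uparrow\a$. By \eqref{ueq}, $I_p'=\CS(p)I_p-B_p$. Since $I_p$ is bounded and $\CS(p)>0$,
\begin{equation}\label{abel}
\CS(p)I_p(0)=\int_0^\infty e^{-s}B_p\big(s/\CS(p)\big)\,ds .
\end{equation}
By \eqref{qbound}, the integrand of $B_p(t)$ has an integrable majorant independent of $p$ and $t$. Thus \eqref{abel} stays bounded as $p\uparrow\a$. If $\mu_t$ converges, then \eqref{abel} converges too, which is \eqref{M}.

From now on $\a=2$. Note that $\CS(p)/(2-p)\to\eta$. If $\eta>0$, then $\sigma^2=\eta\int x^2\mu_0(dx)$. If $\eta=0$, Minkowski's inequality shows that translations of $\mu_0$ do not affect \eqref{M}. In both cases, centring $\mu_0$ preserves \eqref{M} and replaces $\sigma^2$ by $\sigma^2-\eta m^2$. The solution issued from the centred datum is the law of $V_t-mZ_t$.

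\smallskip\noindent
\textbf{Step 2: sufficiency when $m=0$.} Let $X$ have law $\mu_0$. For $r>0$, the function $h_r(y):=\E\min\{X^2,r^2e^{2y}\}$ is non-decreasing, and
\[
\int_0^\infty e^{-\lambda y}h_r(y)\,dy=\frac{2r^\lambda\,\E|X|^{2-\lambda}}{\lambda(2-\lambda)}+O(1)\qquad(\lambda\downarrow0).
\]
By \eqref{M} and Lemma \ref{lem:tauber},
\[
\int\min\{x^2,r^2\}\,\rho_t(dx)=t^{-1}\E[Y_t^+h_r(Y_t)]\longrightarrow\sigma^2\qquad(r>0).
\]
Comparing $r$ with $r/2$ gives $\rho_t\{|x|>r\}\to0$. So Lemma \ref{lem:linear} applies, and every limit $\nu$ is zero. In particular, $\int_{|x|>1}|x|\,d\nu_t$ is bounded and tends to $0$.

Put $w(t):=\int\min\{x^2,1\}\,d\nu_t$. Since $\rho_t\ge(yf_1)*\nu_t$, the function $w$ is bounded, and $w'\to0$ by Lemma \ref{lem:linear}$(i)$. For $|b|\le1$,
\[
0\le\min\{b^2x^2,1\}-b^2\min\{x^2,1\}\le|bx|\,\I\{|x|>1\}.
\]
Hence \eqref{nurho} gives $\int\min\{x^2,1\}\,d\rho_t=\theta w(t)+o(1)$, so $w(t)\to\sigma^2/\theta$.

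As $m=0$, one has $\ell_t(\xi)=\int(1-e^{i\xi x}+i\xi x)\,d\nu_t$. For $|\xi|\le M$, this integrand differs from $\frac12\xi^2\min\{x^2,1\}$ by at most $C_M|\xi|^{3/2}\min\{|x|^{3/2},|x|^3\}$. Therefore $|\ell_t(\xi)|\le C_M|\xi|^{3/2}$ and $\ell_t(\xi)\to\sigma^2\xi^2/(2\theta)$. Lemma \ref{lem:lln}$(ii)$ and \eqref{prod}, with $\gamma=3/2$, give $\vphi(t,\xi)\to\E\exp\{-\sigma^2W\xi^2/2\}$.

\smallskip\noindent
\textbf{Step 3: the other admissible cases.} If $L+R=1$, then $Z_t=1$, and both necessity and sufficiency reduce to the centred case.

Let $\kappa<1$. For a datum of finite energy, $\E V_t^2$ is locally bounded, by the Cauchy--Schwarz inequality in \eqref{V} and $\E(L^2+R^2)=1$. Then \eqref{eq} gives
\begin{equation}\label{energy}
\E V_t^2=\E X^2+\frac{m^2\,\E[LR]}{1-\kappa}\big(1-e^{-2(1-\kappa)t}\big).
\end{equation}
Taking $\mu_0=\delta_1$ shows that $\E Z_t^2$ is bounded.

Suppose $\eta=0$. Given the history up to time $s$, the variable $Z_t$ has mean $Z_se^{(\kappa-1)(t-s)}$ and variance at most $C\sum_{v\in\CN_s}\beta_v^2$. This sum tends to $\eta W=0$ as $s\to+\infty$. Hence $Z_t\to0$ in probability, and the problem again reduces to the centred case.

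Suppose $\eta>0$. If $\mu_t$ converges, the centred solution is tight. Then \eqref{abel} is bounded for that solution, so $\mu_0$ has finite energy and \eqref{M} holds. Conversely, let the energy be finite, and let $\vphi^{(s)}$ correspond to the solution issued from the centred version of $\mu_s$. Then
\[
|\vphi(s+t,\xi)-\vphi^{(s)}(t,\xi)|\le|m\xi|\,e^{(\kappa-1)s}\,\E|Z_t| .
\]
Let $t\to+\infty$ using Step 2, and then $s\to+\infty$ using \eqref{energy}. This gives convergence to the stated limit.

\smallskip\noindent
\textbf{Step 4: the remaining cases are not tight.} Suppose that $\{\mu_t\}$ is tight and $m\ne0$. Then $\E V_t$ is bounded, so $\kappa\le1$. Assume that $\kappa=1$ and that $L+R$ is not constant. Then $2\E[LR]=\operatorname{Var}(L+R)>0$.

By Lemma \ref{lem:apriori}, $|u_t(\xi)|\le C|\xi|$ and $u_t(\xi)=-im\xi+O(|\xi|^{3/2})$, uniformly in $t$. By dominated convergence, $q_t(\xi)/\xi^2\to-m^2\E[LR]$ as $\xi\to0$, uniformly in $t$. For a small fixed $\xi>0$ there is thus $c>0$ with $\Re q_t(b\xi)\le-cb^2$ for all $|b|\le1$ and all $t$. Now \eqref{duhamel} gives
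\[
0\le\Re\ell_t(\xi)\le2-c\int_0^t\!\!\int b^2K_s(db)\,ds .
\]
This contradicts $\int b^2dK=+\infty$, and completes the proof.

\subsection{Proof of Theorem \ref{th:window}}\label{pf:window}
By Theorem \ref{th:main}$(iii)$, it suffices to decide when $A(t):=t^{-1}\E[Y_t^+h(Y_t)]$ has a finite limit. Let $\mathfrak n$ be the centred Gaussian density with variance $\E J^2$, and put
\[
\omega_t(dz):=t^{-1}(\eta t+z\sqrt t)^+\,h(\eta t+z\sqrt t)\,dz .
\]
The law of $Y_1$ is non-lattice. Stone's local limit theorem \cite{Stone} states that, for each $\veps>0$ and uniformly in $x$,
\begin{equation}\label{llt}
\sqrt t\;\P\{x\le Y_t<x+\veps\}=\veps\,\mathfrak n\big((x-\eta t)/\sqrt t\big)+o(1).
\end{equation}
Non-integer times are handled by conditioning on the last fractional increment.

Since $e^{-\a y}h(y)$ is non-increasing, on an interval of length $\veps$ the function $h$ is at most $e^{2\a\veps}$ times its mean over the preceding interval. Likewise, it is at least $e^{-2\a\veps}$ times its mean over the following one. With \eqref{llt}, this gives $\omega_t[1,2]\le CA(t)$ for large $t$. So boundedness of $A$ implies
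\begin{equation}\label{B}
\int_y^{y+\sqrt y}h=O(\sqrt y)\quad\text{if }\eta>0,\qquad\int_0^yh=O(y^2)\quad\text{if }\eta=0 .
\end{equation}
Conditions \eqref{win} and \eqref{ces} also imply \eqref{B}, which may therefore be assumed. It yields $\omega_t[k,k+1]\le C(1+k^+)^3$ for all integers $k$ and $t\ge1$.

Split $Y_t$ into two independent halves. Apply \eqref{llt} to one half, and Chebyshev's inequality or the exponential Markov inequality with parameter $t^{-1/2}$ to the other. For large $t$ this gives
\[
\sqrt t\;\P\{0\le Y_t-\eta t-z\sqrt t<1\}\le
\begin{cases}Ce^{-z/2}&(z\ge0),\\ C(1+z^2)^{-1}&(z<0).\end{cases}
\]
Hence the region $|z|>M$ contributes uniformly little to $A(t)$ and to $\int\mathfrak n\,d\omega_t$ when $M$ is large. On $|z|\le M$, use \eqref{llt} and the comparison of $h$ with its means, and let $\veps\to0$. The result is
\[
A(t)=\int\mathfrak n\,d\omega_t+o(1).
\]

Let $\eta=0$. The integral is a constant multiple of $t^{-3/2}\int_0^\infty e^{-y^2/(2t\E J^2)}yh(y)\,dy$. By Karamata's Tauberian theorem \cite{Feller}, it has a finite limit if and only if $y^{-3}\int_0^yzh(z)\,dz$ does. Integration by parts shows that this is equivalent to \eqref{ces}.

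Let $\eta>0$. Condition \eqref{win} is equivalent to the vague convergence $\omega_t\to\eta c\,dz$, which implies $A(t)\to\eta c$. Conversely, let $A(t)\to\eta c$, and let $\omega$ be a vague limit of $\omega_{t_j}$. Along the times $t_j+x\sqrt{t_j}/\eta$, the limit is the translate of $\omega$ by $-x$. Thus $\int\mathfrak n(z-x)\,\omega(dz)=\eta c$ for all real $x$. This determines the two-sided Laplace transform of $\mathfrak n(z)\omega(dz)$, so $\omega=\eta c\,dz$.

\appendix
\section{Proofs of the lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:ladder}}
Regard $k(z):=\sum k_nz^n$, and likewise $f(z)$ and $g(z)$, as formal power series whose coefficients are finite measures. Reversing the order of the factors turns the condition defining $k_n$ into $|b_n|\le|b_i|$ for all $0\le i<n$. Hence $k(z)=\sum_{j\ge0}f(z)^{*j}$, which gives \eqref{renewal}. The relation $k_{n-1}*\Pi=k_n+g_n$ gives the first two identities in \eqref{forward}, and $k_{n+n'}\ge k_n*k_{n'}$ gives $K_{s+t}\ge K_s*K_t$. The first two relations also give
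\begin{equation}\label{WH}
\delta_1-z\Pi=(\delta_1-f(z))*(\delta_1-g(z)).
\end{equation}
Take formal logarithms. The powers of $f(z)$ are carried by $\{|b|\le1\}$ and those of $g(z)$ by $\{|b|>1\}$, so
\begin{equation}\label{SB}
\sum_{n\ge1}\frac{z^n}n\,\Pi^{*n}\big|_{\{|b|\le1\}}=\sum_{j\ge1}\frac1j\,f(z)^{*j}.
\end{equation}
Multiplication by $y$ is a derivation for $*$. Therefore $n^{-1}y^+\Pi^{*n}=\sum_{i=1}^n(yf_i)*k_{n-i}$. Multiplying by $P_{n-1}(t)$ and summing gives \eqref{ballot}.

Under $y$, the measures $|b|^\a F(db)$ and $|b|^\a G(db)$ become the laws of the first weak ascending and first strict descending ladder heights of the walk with steps $J$. The first is proper because $\E J\ge0$, and the second is proper exactly when $\eta=0$ \cite{Feller}. As $G$ is carried by $\{|b|>1\}$, one has $\int|b|^\gamma dG<1$ for $0\le\gamma<\a$, and so $\int|b|^\gamma dU<+\infty$.

By \eqref{WH}, $\delta_1-f(z)=(\delta_1-z\Pi)*\sum_jg(z)^{*j}$. It follows that $F$ is finite and that the last identity in \eqref{forward} holds. The measure $F\ge f_1$ charges $\{|b|<1\}$, and $K=\sum_jF^{*j}$. This gives the assertions on the moments of $F$, $K$ and $D$.

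Finally, let $\G'$ be the closed group generated by the support of $F$. By \eqref{SB}, $\G'$ contains every point of modulus below $1$ in the support of any $\Pi^{*n}$. Choose $a$ in the support of $\Pi$ with $|a|<1$. For any $b$ in that support, both $a$ and $a^nb$, with $n$ large, belong to $\G'$. Hence $\G'=\G$.

\subsection{Proof of Lemma \ref{lem:apriori}}
$(i)$ By monotone convergence and compactness of $[0,\gamma]$, one may restrict $\Pi$ to a compact subset of $\R^*$ while keeping $\CS>0$ on $[0,\gamma]$. Let $p$ minimize the new $\CS$ on $[0,\gamma]$, and put $w:=-\CS'(p)$. Then $pw=\gamma w^+$.

Under the probability measure $e^{-s\CS(p)}|b|^p\Pi_s(db)$, the variable $y(b)$ is the position at time $s$ of a compound Poisson process with mean $ws$. For large $s$, it lies within $\veps s$ of $ws$ with probability at least some $c>0$. With $a:=e^{-(w^++\veps)s}$, this gives
\[
a^\gamma\,\Pi_s\{|b|\ge a\}\ge c\,e^{s(\CS(p)-2\gamma\veps)}.
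\]
The right-hand side exceeds $1$ for small $\veps$ and large $s$.

If $\a$ exists, then $\gamma<\a$ and no restriction of $\Pi$ is needed. Here $p=\gamma$ and $w>0$, so the process stays non-negative for ever with positive probability. The same estimate then holds for $K_s$.

$(ii)$ Take $s$ and $a$ from $(i)$. The number of $v\in\CN_{js}$ with $|\beta_v|\ge a^j$ dominates the $j$th generation of a Galton--Watson process with finite variance and mean greater than $a^{-\gamma}$. By the Paley--Zygmund inequality, this number is at least $a^{-j\gamma}/2$ with probability at least $c>0$, uniformly in $j$. Choose $\lambda$ with $\P\{|V_t|\le\lambda/2\}\ge1-c/2$ for all $t$.

Esseen's inequality \cite{Esseen} states that a sum of independent variables $\xi_i$ falls in a given interval of length $\lambda$ with probability at most
\[
C\Big(\sum_i\E\min\{1,(\xi_i-\xi_i')^2/\lambda^2\}\Big)^{-1/2},
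\]
where $\xi_i'$ is an independent copy of $\xi_i$ and $C$ is absolute. The law $\mu_{js+t}$ is that of $\sum_{v\in\CN_{js}}\beta_vV_t^{(v)}$, with independent copies $V_t^{(v)}$ of $V_t$. Conditioning on the weights gives
\[
1-\frac c2\le1-c+C\Big(\tfrac12a^{-j\gamma}\,\E\min\{1,a^{2j}(V_t-V_t')^2/\lambda^2\}\Big)^{-1/2}.
\]
This is the claim for $\xi=a^j/\lambda$, and monotonicity gives it for all $\xi$.

In particular, $\P\{|V_t-V_t'|>r\}\le Cr^{-\gamma}$. Tightness then gives $\P\{|V_t|>r\}\le Cr^{-\gamma}$, and the last assertion follows since $\gamma<\a$ is arbitrary.

\subsection{Proof of Lemma \ref{lem:linear}}
$(i)$ Write the integral as $\sum_nP_n(t)c_n$ with $c_n\ge0$. Taking $t=n$ shows that $c_n\le C\sqrt{n+1}$. The derivative is $\sum_nP_n(t)(n/t-1)c_n$. The terms with $|n-t|\le\veps t$ contribute at most $C\veps$, and the sum of the others is exponentially small in $t$.

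$(ii)$ Put $n_t(r):=\nu_t\{|x|>r\}$, so that $n_t(r)\le e^t$. Since $\rho_t\ge(yf_1)*\nu_t$, either hypothesis gives $C_0:=\sup_tn_t(r_0)<+\infty$, after enlarging $r_0$. With $s$ and $a$ from Lemma \ref{lem:apriori}$(i)$, the inequality $K_{js+t}\ge K_s^{*j}*K_t$ gives
\[
C_0\ge n_{js+t}(r_0)\ge a^{-j\gamma}\,n_t(r_0a^{-j}).
\]
Hence $n_t(r)\le Cr^{-\gamma}$ for $r\ge r_0$.

Next let $M_T:=\sup\{r^pn_t(r):t\le T,\ r\le r_0\}$, which is finite. In \eqref{nurho}, treat separately the cases $r/|b|\le r_0$ and $r/|b|>r_0$. This gives
\[
M_T\le r_0^p\big(1+C_0F(\R^*)\big)+M_T\int|b|^pdF .
\]
As the last integral is less than $1$, $M_T$ is bounded in $T$. The bound for $\rho_t$ follows from \eqref{nurho}, because $\int|b|^\gamma dD<+\infty$.

$(iii)$ By $(ii)$, a subsequence of $\nu_{t_j}$ converges vaguely to some $\nu$. By $(i)$, $\nu_{t_j+s}$ has the same limit for every $s$. Dominated convergence in \eqref{nurho} gives $\nu=F*\nu$ and $\rho_{t_j}\to D*\nu$.

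For a continuous $\phi\ge0$ with compact support in $\R^*$, put $w(g):=|g|^{-\a}\int\phi(gx)\nu(dx)$ for $g\in\G$. Then $w(g)=\int w(gb)|b|^\a F(db)$. Deny's theorem \cite{Deny} states the following. If the support of a probability measure $\varsigma$ generates a second countable locally compact abelian group, then every continuous $w\ge0$ with $w(g)=\int w(gb)\varsigma(db)$ is a mixture of positive characters of $\varsigma$-integral one.

The positive characters of $\G$ are the functions $|g|^q$, and $\int|b|^{\a+q}dF=1$ only for $q=0$. So $w$ is constant. Thus $\nu$ is homogeneous and $D*\nu=\theta\nu$. The extension to admissible functions follows from $(ii)$.

\subsection{Proof of Lemma \ref{lem:lln}}
Let $\beta_v^*$ be the maximum of $|\beta_w|$ over $v$ and its ancestors, and fix $M\ge1$. Cut each path at the first index at which $|b_i|$ is maximal. The first piece contributes $U$ and the second contributes $K_t$, so that
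\begin{equation}\label{cut}
\Phi_t^M(x):=\E\sum_{v\in\CN_t}\phi(x\beta_v)\,\I\{|x|\beta_v^*\le M\}=\int\I\{|bx|\le M\}\,\Phi_{t-s}(bx)\,U(ds,db).
\end{equation}
The same decomposition shows that, for $p>\a$, the sum over all nodes satisfies
\begin{equation}\label{total}
\E\sum_v|\beta_v|^p\,\I\{\beta_v^*\le M\}\le M^p\,U(\R^*)\int|b|^pdK<+\infty .
\end{equation}
Let $\Omega_M:=\{\sup_v|\beta_v|\le M\}$. Doob's inequality for the martingale $\sum_{v\in\CN_t}|\beta_v|^\a$ gives $\P(\Omega_M)\ge1-M^{-\a}$. Hence $\sum_v|\beta_v|^p<+\infty$ almost surely. Every node eventually dies, so $\sum_{v\in\CN_t}|\beta_v|^p\to0$ and $\max_{v\in\CN_t}|\beta_v|\to0$.

We need one estimate. Let $\gamma\in(\a/2,\a)$, and suppose that
\[
A_s=\sum_{v\in\CN_s}w_s(\beta_v)\,\I\{\beta_v^*\le M\}\qquad(0\le s\le t)
\]
is a martingale, where $w_s(x)$ is smooth in $s$ and $|w_s(x)|\le C|x|^\gamma$ for $|x|\le M$. This martingale is square integrable and has finite variation, so its quadratic variation is the sum of its squared jumps. A jump involves only a dying node and its two children. Therefore
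\begin{equation}\label{L2}
\E|A_t-A_s|^2\le C'\,\E\sum_{v\text{ dies after }s}|\beta_v|^{2\gamma}\,\I\{\beta_v^*\le M\}=:\veps_M(s).
\end{equation}
The bound does not depend on $t$, and $\veps_M(s)\to0$ as $s\to+\infty$ by \eqref{total}.

$(i)$ Integrate the last identity in \eqref{forward} against $|b|^\a\I\{|b|\le r\}$. This gives $H(r)=\int|b|^\a H(r/|b|)\Pi(db)$ for $r\ge1$, while $H=0$ on $(0,1)$. Hence
\[
W_s^M:=\sum_{v\in\CN_s}|\beta_v|^\a H(M/|\beta_v|)\,\I\{\beta_v^*\le M\}
\]
is a martingale with mean $H(M)\ge1$. Since $H(r)\le Cr^{\a-\gamma}$, estimate \eqref{L2} shows that it is bounded in $L^2$. Its limit $W_\infty^M$ is therefore finite and not almost surely zero.

The map $x\mapsto H(e^x)$ is a renewal function, hence subadditive on $[0,+\infty)$. So $H$ is either bounded and monotone, or unbounded with $H(Mr)-H(r)\le H(M)$. In both cases $H(Mr)/H(r)\to1$ as $r\to+\infty$. As the largest weight tends to zero, $W$ exists and equals $W^M_\infty/\theta$ on $\Omega_M$. For the same reason, $W\ge W_\infty^M/\theta$ almost surely, and $W$ satisfies the stated recursion.

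If $\eta=0$, then $H(+\infty)=+\infty$, so $\sum_{v\in\CN_t}|\beta_v|^\a\to0$. If $\eta>0$, time reversal identifies $H(+\infty)$ with the mean of the first weak ascending ladder epoch. Wald's identity then gives $\theta=\eta H(+\infty)$, and the sum tends to $\eta W$.

$(ii)$ By \eqref{cut}, $|\Phi_t^M(x)|\le C|x|^\gamma$ for $|x|\le M$. By dominated convergence, for $x\in\G$ and $s\ge0$,
\[
\Phi^M_{t_j-s}(x)\longrightarrow\Phi^M(x):=\int\I\{|bx|\le M\}\,\Phi(bx)\,U(db).
\]
Take $w_s=\Phi^M_{t_j-s}$ in \eqref{L2}. By the branching property, $A_s$ is the conditional expectation of $A_{t_j}$ given the history up to time $s$. On $\Omega_M$, the variable $A_{t_j}$ equals $\sum_{v\in\CN_{t_j}}\phi(\beta_v)$.

For fixed $s$, the variable $A_s$ converges almost surely, as $j\to\infty$, to $\sum_{v\in\CN_s}\Phi^M(\beta_v)\I\{\beta^*_v\le M\}$. Together with \eqref{L2}, this shows that $A_{t_j}$ is a Cauchy sequence in probability. If $\Phi(x)=c|x|^\a$, the last sum is $cW_s^M$, so the limit is $cW_\infty^M$. Letting $M\to+\infty$ finishes the proof.

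\subsection{Proof of Lemma \ref{lem:tauber}}
One has
\[
\frac{\psi(\lambda)}{\lambda^2}=\frac\eta\lambda+\E\Big[J^2\int_0^1(1-u)e^{u\lambda J}du\Big].
\]
The first term and the contribution of $\{J<0\}$ are non-increasing in $\lambda$. The contribution of $\{J>0\}$ stays between two positive constants on $(0,\a/2]$. Thus
\begin{equation}\label{doubling}
\psi(\lambda')/\lambda'^2\le C\,\psi(\lambda)/\lambda^2\qquad(0<\lambda\le\lambda'\le\a/2).
\end{equation}
For large $t$, define $\lambda_t$ by $t\psi(\lambda_t)=1$. Then $\lambda_t\to0$, and $t\le C\lambda_t^{-2}$ by \eqref{doubling}. For each $\lambda>0$, \eqref{doubling} and monotonicity show that $\log\E e^{\lambda\lambda_tY_t}=t\psi(\lambda\lambda_t)$ stays between two positive constants. Since also $\E Y_t\ge0$, the variables $\lambda_tY_t$ are tight.

Consider any sequence of times along which $\lambda_tY_t$ converges in law. The limit is $\Xi_1$ for a L\'evy process $\Xi$. This process has no positive jumps, because $t\,\P\{\lambda_tJ>\veps\}\le Cte^{-\a\veps/\lambda_t}\to0$. Moreover, $t\psi(\lambda\lambda_t)\to\psi_*(\lambda):=\log\E e^{\lambda\Xi_1}>0$ for $\lambda>0$.

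We use three facts about such a process \cite[Chapter VII]{Bertoin}, all immediate for a pure drift. First, there is a continuous non-decreasing function $w$ on $[0,+\infty)$ with Laplace transform $1/\psi_*$. Second, the passage times $T_y$ satisfy $\E e^{-qT_y}=e^{-y\psi_*^{-1}(q)}$. Third, Kendall's identity $y\,\P\{\Xi_s\in dy\}\,ds=s\,\P\{T_y\in ds\}\,dy$ holds for $s,y>0$. Together they give
\[
\int_0^\infty e^{-qs}s^{-1}\E[\Xi_s^+w(\Xi_s)]\,ds=\int_0^\infty w(y)e^{-y\psi_*^{-1}(q)}dy=\frac1q\qquad(q>0).
\]
Since $w(y)\le Ce^y$, the expectation is continuous in $s$. Hence $\E[\Xi_1^+w(\Xi_1)]=1$.

Put $h_t(y):=h(y/\lambda_t)/(t\lambda_t)$. By hypothesis, $\int_0^\infty e^{-\lambda y}h_t(y)dy\to c/\psi_*(\lambda)$ for all $\lambda>0$. The continuity theorem for Laplace transforms and the monotonicity of $h_t$ give $h_t\to cw$ locally uniformly on $(0,+\infty)$, and $h_t(y)\le Ce^y$ for $y\ge0$. The exponential moments of $\lambda_tY_t$ are bounded, so
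\[
t^{-1}\E[Y_t^+h(Y_t)]=\E\big[(\lambda_tY_t)^+h_t(\lambda_tY_t)\big]\longrightarrow c\,\E[\Xi_1^+w(\Xi_1)]=c .
\]
The limit does not depend on the chosen sequence, which proves the lemma.

\section{A collision law for which no criterion by interval averages exists}\label{app:example}
Theorem \ref{th:window} suggests that (T) might always amount to convergence of the means of $h$ over a suitable family of intervals. This fails even when $L,R\ge0$, $\G=(0,+\infty)$ and $\eta>0$.

Fix $\a<2$ and put $x_k:=2^{4^k}$. Let $J=-x_k$ with probability $x_k^{-5/4}$ for $k\ge k_0$, and let $J$ be uniform on $[0,1/4]$ with the remaining probability. Choose $k_0$ so large that $\eta=\E J>0$. The measure $\Pi(db):=b^{-\a}\P\{e^{-J}\in db\}$ has mass at most $e^{1/2}<2$. Take $L,R$ independent, with law $\Pi/2$ on $(0,+\infty)$ and the remaining mass at $0$. By Jensen's inequality, $\a$ is the smallest root of $\CS$.

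Put $I_k:=[x_k^{3/2},x_k^2]$ for $k\ge k_0$. For $n=1,2$ and small $\veps>0$, let $h_n(y):=1+\veps\sin(n\pi y/x_k)$ on $I_k$, and $h_n:=1$ elsewhere. Consider the symmetric data with $e^{\a y}\mu_0\{|x|>e^y\}=h_n(y)$ for $y\ge0$. Condition (C) holds by symmetry. Since $Y_t/t\to\eta$ in $L^1$, condition (T) means that $\E h_n(Y_t)$ converges. With probability tending to one, $Y_t$ lies in $[\eta t/2,2\eta t]$, and for large $t$ this interval meets at most one $I_k$.

\emph{The first solution converges.} If the interval meets $I_k$, the number of jumps of size $-x_k$ is Poisson with mean $tx_k^{-5/4}\to+\infty$. Given the other jumps, the expectation of $\sin(\pi Y_t/x_k)\I\{Y_t\in I_k\}$ is a bounded multiple of an alternating sum of consecutive Poisson weights. By unimodality it tends to $0$. Thus $\E h_1(Y_t)\to1$, and the limit is the same as for $h\equiv1$.

\emph{The second solution does not converge.} For $x_k^{8/5}\le t\le2x_k^{8/5}$,
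\[
\E h_2(Y_t)=1+\veps\,\Im e^{tc_k}+o(1),\qquad c_k:=\E e^{2\pi iJ/x_k}-1 .
\]
The jumps $-x_j$ with $j\ge k$ contribute nothing to $c_k$, and the others satisfy $|J|\le x_k^{1/4}$. Hence $\Re c_k=O(x_k^{-7/4})$ and $\Im c_k\sim2\pi\eta/x_k$. So $t\,\Re c_k\to0$, while $t\,\Im c_k$ runs through many periods.

\emph{Interval averages cannot separate the two.} Put $A_n(y):=\int_0^y(h_n-1)$. On $I_k$ one has $A_n(y)=\veps x_k\pi^{-1}\big(1-\cos^n(\pi y/x_k)\big)$, and $A_n=0$ elsewhere. For large $y$ and $y<y'\le2y$, it follows that
\[
|A_2(y')-A_2(y)|\le2\,|A_1(y')-A_1(y)| .
\]
On longer intervals both means tend to $1$, because $A_n(y)=O(y^{2/3})$. Thus, along any family of intervals moving to infinity on which the means of $h_1$ tend to $1$, the means of $h_2$ tend to $1$ as well. No condition of this type can describe the set of data attracted to the limit of the first solution.

\end{document}
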